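\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Probab}{\mathbb P}
\newcommand{\Expec}{\mathbb E\,}
\newcommand{\Flow}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}
\title{Tensor divisibility of injective factors and sums of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A factor is infinitely divisible if it is an $r$-th tensor power for every $r\in\N$. Giordano and Skandalis proved that the type III$_0$ infinite tensor products of $2\times2$ matrix algebras (ITPFI$_2$ factors) have this property. Berendschot and Vaes considered the wider class of injective factors with a Poisson flow of weights, which have it too. It has been open whether every infinitely divisible injective factor of type III$_0$ is ITPFI$_2$.

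We show that this fails at each intermediate step. There is an injective factor with a Poisson flow that is not ITPFI$_2$. There is an infinitely divisible ITPFI factor whose flow is not Poisson. Finally, there is an infinitely divisible injective factor that is not an infinite tensor product of matrix algebras at all.

The proofs treat the eigenvalues of a tensor product as a sum of independent non-negative random variables. For two families of products we obtain necessary and sufficient conditions for the existence of a tensor root of a given order. For one of them we also obtain a criterion for being ITPFI$_2$.
\end{abstract}

\section{Introduction}
Let $\rho_k$, $k\in\N$, be density matrices of orders $m_k$. They determine a product state on the infinite tensor product of the matrix algebras. The von Neumann algebra generated in the representation of this state is a factor, which we denote by $\otimes_k\rho_k$. Factors of this form are called \textit{ITPFI} or \textit{Araki--Woods factors} (see \cite{AW}). If one can take $m_k=2$ for all $k$, then the factor is called \textit{ITPFI}$_2$.

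Very different sequences $(\rho_k)_{k\in\N}$ can give the same factor. For instance, a product with bounded orders $m_k$ is always ITPFI$_2$, apart from the finite-dimensional case (see \cite{GS1}). One therefore looks for an intrinsic property that distinguishes the ITPFI$_2$ factors. The natural candidate is \textit{infinite divisibility}: for every $r\in\N$ there is a factor $N$ with $M\cong N^{\otimes r}$. T.~Giordano and G.~Skandalis showed that this property is necessary (see \cite{GS1} and \cite{GS2}). The question of its sufficiency returned in the work of T.~Berendschot and S.~Vaes \cite{BV}, who placed the crossed products of nonsingular Bernoulli shifts between these two classes. We answer the question in the negative.

Our method comes from approximation theory. M.~A.~Lifshits and E.~V.~Tulyakova \cite{LT} and A.~A.~Khartov \cite{Kh} studied a tensor product of covariance operators by choosing an eigenvalue $\lambda$ of each normalized operator with probability $\lambda$ and summing the independent variables $-\ln\lambda$. Khartov observed that uniform negligibility of these variables restricts the limit laws: they are self-decomposable, and they have no negative jumps because $-\ln\lambda\geqslant0$. The same variables describe the flow of weights of $\otimes_k\rho_k$, as A.~Connes and E.~J.~Woods showed in \cite{CW3}. We convert non-negativity, negligibility, and independence of the summands into three obstructions to isomorphism.

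Section 2 gives the definitions, the known results, and the main theorem. In Section 3 we attach a measure on a solenoid to certain flows, and we show that each product representation of the flow produces a decomposition into independent summands. Sections 4, 5, and 6 use non-negativity, negligibility, and independence, respectively. Each of them ends with an example. The Appendix collects the standard facts that we need.

We fix some notation. All factors have separable predual. A prime denotes an independent copy; several primed variables in one formula come from the same copy of the whole system. We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the Euclidean and the maximum norm, $\mathbf 1_j$ for the $j$-th unit vector, and $\dtv$ for the total variation distance between laws. A sequence of random variables $V_j$ is \textit{tight} if $\sup_j\Probab(|V_j|>x)\to0$ as $x\to\infty$.

\section{Definitions and formulation of the problem}
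A \textit{flow} is a nonsingular action of $\R$ on a standard measure space $Z$. We identify it with the action on $L^\infty(Z)$. An ergodic flow is \textit{proper} if no orbit has full measure. Injective factors of type III$_0$ correspond bijectively to proper flows through the flow of weights (see Theorem \ref{th_facts} in the Appendix). Tensor products correspond to joint flows. Here the \textit{joint flow} of $Z_1,\ldots,Z_r$ is the action, through any one coordinate, on those elements of $L^\infty(Z_1\times\ldots\times Z_r)$ that are invariant under all $(s_1,\ldots,s_r)\in\R^r$ with $s_1+\ldots+s_r=0$.

Our flows have the following form. Let $\xi_k$, $k\in\N$, be independent random elements on a standard probability space $(\Omega,\Probab)$. Let $U_k$ be a real function of $(\xi_k,\xi_{k+1})$. On $\R\times\Omega$, with the measure $dt\times\Probab$, consider modulo null sets the $\sigma$-field
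\begin{equation}\label{def_tail}
\mathcal T:=\bigcap_{n\in\N}\sigma\bigl(t+U_1+\ldots+U_{n-1},\ \xi_n,\ \xi_{n+1},\ldots\bigr).
\end{equation}
Translations of $t$ define an ergodic flow on $L^\infty(\mathcal T)$, which we denote by $\Flow(U)$. If each $U_k$ is a function of $\xi_k$ alone, then $\Flow(U)$ depends only on the laws of the independent variables $U_k$ and is called their \textit{tail boundary flow}. It is a \textit{Poisson flow} if these laws can be chosen compound Poisson.

For a density matrix $\rho$, let $U^\rho$ be the random variable that equals $-\ln\lambda_i$ with probability $\lambda_i$, where the eigenvalues $\lambda_i$ of $\rho$ are counted with multiplicity. The flow of weights of $\otimes_k\rho_k$ is the tail boundary flow of $(U^{\rho_k})_{k\in\N}$.

\begin{Remark}\label{rem_tight}
If the orders of $\rho_k$, or only their entropies, are bounded, then $(U^{\rho_k})_{k\in\N}$ is a tight sequence of non-negative variables.
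\end{Remark}
This follows from Markov's inequality, since $\Expec U^\rho$ is the entropy of $\rho$. Tightness will play the role of the negligibility condition from \cite{Kh}.

We distinguish four classes of injective factors of type III$_0$:
\begin{itemize}
\item $\mathcal A_2$ consists of the ITPFI$_2$ factors;
\item $\mathcal P$ consists of the factors whose flow of weights is a Poisson flow;
\item $\mathcal A$ consists of the ITPFI factors;
\item $\mathcal D$ consists of the infinitely divisible factors.
\end{itemize}

Let us recall what is known about them. Injective factors outside $\mathcal A$ exist (see \cite{Co1}, \cite{CW1}, and also \cite{DH}). The class $\mathcal A$ is characterized by approximate transitivity of the flow \cite{CW2}. The inclusion $\mathcal A_2\subset\mathcal D$ is due to Giordano and Skandalis. Together with Woods, they found an ITPFI factor that is not a tensor square, and hence not ITPFI$_2$ \cite{GSW}. Poisson flows were introduced in \cite{BV}. It is shown there that $\mathcal A_2$ corresponds to compound Poisson laws with positive jumps. It is also shown that every Poisson flow is the associated flow of an ergodic nonsingular Bernoulli shift, and that all such associated flows are infinitely divisible. Thus
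\begin{equation}\label{chain}
\mathcal A_2\ \subset\ \mathcal P\ \subset\ \mathcal A\cap\mathcal D\ \subset\ \mathcal D.
\end{equation}
These papers leave open whether $\mathcal A_2=\mathcal D$. To our knowledge, none of the three inclusions was known to be strict.

\begin{Theorem}\label{th_main}
All inclusions in \eqref{chain} are strict. Moreover, for each inclusion the larger class contains a factor none of whose tensor powers belongs to the smaller class.
\end{Theorem}
This theorem is the union of Propositions \ref{pr_1}, \ref{pr_2}, and \ref{pr_3} below.

\section{Flows of general lacunary sequences}
Fix integers $D_k\geqslant2$ and $L_k\geqslant1$ with $L_k/D_k\to0$. Fix also non-empty finite sets $J_k$, whose elements we number by $0,\ldots,|J_k|-1$. Put
\[
B_1:=\ln2,\qquad B_{k+1}:=B_kD_k^{|J_k|},\qquad e_k(v):=B_k\sum_{j\in J_k}v_jD_k^j,\quad v\in\Z^{J_k}.
\]
Let $X_k$ be a $\Z^{J_k}$-valued function of $(\xi_k,\xi_{k+1})$ with $\|X_k\|_\infty\leqslant L_k$. Assume that almost surely $X_k\ne X_k'$ for infinitely many $k$. Then we call the sequence $U_k:=e_k(X_k)$, $k\in\N$, \textit{lacunary}. In Sections 3--6 the letter $U$ always denotes such a sequence.

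\begin{Remark}\label{rem_list}
If the $X_k$ are independent and take their values with rational probabilities, then $\Flow(U)$ is the flow of weights of an explicit product $\otimes_k\rho_k$.
\end{Remark}
Indeed, $e^u$ is rational for every value $u$ of $U_k$. Choose $Q\in\N$ such that all the numbers $Qe^u\Probab(U_k=u)$ are integers, and let $\rho_k$ have the eigenvalue $e^{-u}/Q$ with this multiplicity. Then $U^{\rho_k}$ has the law of $U_k+\ln Q$.

\subsection{Digits on a solenoid}
Let $G$ be the projective limit of the circles $\R/B_k\Z$. It is a compact metrizable abelian group, and the natural homomorphism $\iota\colon\R\to G$ is injective. Descriptions of flows of weights by odometers, and hence by such groups, are classical (see \cite{HO} and \cite{GSW}).

Take $g\in G$ and consider its coordinate in $\R/B_{k+1}\Z$. The nearest point of $B_k\Z/B_{k+1}\Z$, with ties resolved to the left, has a unique representation $e_k(v)$ with $-D_k/2<v_j\leqslant D_k/2$. We call $d_k(g):=v$ the \textit{$k$-th digit} of $g$. The distance to this point, divided by $B_k$, is denoted by $|g|_k$. Clearly $|g\pm h|_k\leqslant|g|_k+|h|_k$. Also $d_k$ vanishes near zero in $G$, and $d_k(\iota(z))=0$ if $|z|<B_k/2$.

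We say that $g$ is \textit{$k$-regular} if $|g|_k<1/10$ and $\|d_k(g)\|_\infty<D_k/4$. No carry occurs when two such points are subtracted, so
\begin{equation}\label{digit_diff}
d_k(g-h)=d_k(g)-d_k(h)\quad\text{for $k$-regular $g$ and $h$.}
\end{equation}

Since $U_k\in B_k\Z$, the series
\[
\pi:=\iota(t)+\sum_{k=1}^\infty\iota(U_k)
\]
converges in $G$. The map $\pi$ is $\mathcal T$-measurable. It is also \textit{equivariant}: translation of $t$ by $s$ adds $\iota(s)$ to $\pi$. Let $\varkappa$ be the law of $\pi$ when $t$ is an independent standard normal variable.

\begin{Lemma}\label{lm_digits}
Almost surely $|\pi|_k\to0$, and for all large $k$ the point $\pi$ is $k$-regular with $d_k(\pi)=X_k$. Moreover, $\pi-\pi'\notin\iota(\R)$ almost surely, and $\Flow(U)$ is proper.
\end{Lemma}
\textbf{Proof of Lemma \ref{lm_digits}.}\quad The coordinate of $\pi$ in $\R/B_{k+1}\Z$ is $e_k(X_k)+R_k$, where $R_k:=t+U_1+\ldots+U_{k-1}$. We have $|U_j|\leqslant2L_jB_{j+1}/D_j=o(B_{j+1})$ and $B_{j+1}\geqslant2B_j$. Hence $R_k=o(B_k)$, which gives the first assertion.

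If $\pi-\pi'=\iota(z)$, then \eqref{digit_diff} gives $X_k-X_k'=d_k(\iota(z))=0$ for all large $k$. This event has probability zero. Finally, if the flow had an orbit of full measure, then $\varkappa$ would be carried by one coset of $\iota(\R)$, which we have just excluded.\quad$\Box$\\

We call a random element $S$ of $G$ \textit{dominated} if its law is absolutely continuous with respect to $\varkappa$. For such $S$ and Borel sets $E_n\subset G$ we have
\begin{equation}\label{transfer}
\varkappa(E_n)\to1\quad\Longrightarrow\quad\Probab(S\in E_n)\to1.
\end{equation}
The same holds for any finite number of independent copies. In particular, $S-S'\notin\iota(\R)$ almost surely.

\subsection{Decompositions into independent summands}
The next lemma is a form of the usual description of eigenfunctions of a product type flow.

\begin{Lemma}\label{lm_walk}
Suppose that $\Flow(U)$ is isomorphic to the tail boundary flow of independent variables $V_j$, $j\in\N$. Let $V_0$ be uniform on $[0,1]$ and independent of them. Put $Y_0:=0$ and $Y_m:=V_0+\ldots+V_{m-1}$. Then there is a dominated element $S$ such that
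\[
S=\iota(Y_m)+W_m\quad\text{for all}\quad m\geqslant0,
\]
where $W_m$ is a function of $V_m,V_{m+1},\ldots$, and $W_m-W_m'\to0$ in probability as $m\to\infty$.
\end{Lemma}
\textbf{Proof of Lemma \ref{lm_walk}.}\quad The isomorphism carries $\pi$ to an equivariant tail function $\tilde\pi(t,V_1,V_2,\ldots)$, and it preserves null sets. Hence $S:=\tilde\pi(V_0,V_1,V_2,\ldots)$ is dominated.

Let $m\geqslant1$ and $y:=t+V_1+\ldots+V_{m-1}$. The difference $\tilde\pi-\iota(y)$ is a function of $(y,V_m,V_{m+1},\ldots)$ and is invariant under translations of $y$. So it is a function $W_m$ of $V_m,V_{m+1},\ldots$ alone. We put $W_0:=S$.

For every character $\chi$ of $G$, the martingale
\[
\Expec\bigl[\chi(S)\mid V_0,\ldots,V_{m-1}\bigr]=\chi(\iota(Y_m))\,\Expec\chi(W_m)
\]
converges to $\chi(S)$, which has modulus one. Therefore $\Expec\chi(W_m-W_m')=|\Expec\chi(W_m)|^2\to1$. Thus the law of $W_m-W_m'$ converges weakly to the point mass at zero.\quad$\Box$

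\begin{Lemma}\label{lm_root}
Suppose that $\Flow(U)$ is the joint flow of $r$ copies of an ergodic flow $Z$. Then there are independent random elements $S_1,\ldots,S_r$ of $G$ such that their sum is dominated and the differences $S_i-S_i'$ are identically distributed.
\end{Lemma}
\textbf{Proof of Lemma \ref{lm_root}.}\quad We may regard $\pi$ as a map on $Z^r$ with
\[
\pi(s_1z_1,\ldots,s_rz_r)=\pi(z_1,\ldots,z_r)+\iota(s_1+\ldots+s_r).
\]
By Fubini's theorem, we can fix $z_2,\ldots,z_r$ so that $\pi_1(z):=\pi(z,z_2,\ldots,z_r)$ satisfies $\pi_1(sz)=\pi_1(z)+\iota(s)$ almost everywhere for almost all $s$. Such $s$ form a subgroup of $\R$ of full measure, so the identity holds for all $s$. The map $\pi(z_1,\ldots,z_r)-\sum_i\pi_1(z_i)$ is invariant under the ergodic action of $\R^r$, and hence equals a constant $g$. Take independent points $z_i$ with a common law in the measure class of $Z$. Then $S_1:=\pi_1(z_1)+g$ and $S_i:=\pi_1(z_i)$, $i\geqslant2$, are as required.\quad$\Box$\\

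We will exploit these decompositions by resampling the summands. Let $S=S_1+\ldots+S_r$ with independent $S_i$. For $I\subset\{1,\ldots,r\}$, let $S^I$ be the sum in which $S_i$ is replaced by $S_i'$ for all $i\in I$. Every $S^I$ has the law of $S$. Moreover, $S^I$ and $S^{I^c}$ are independent, where $I^c$ is the complement of $I$.

\begin{Lemma}\label{lm_cube}
If all $2^r$ points $S^I$ are $k$-regular, then
\[
d_k(S^I)=d_k(S)-\sum_{i\in I}d_k(S_i-S_i')\quad\text{for all}\quad I.
\]
\end{Lemma}
\textbf{Proof of Lemma \ref{lm_cube}.}\quad For $i\notin I$ we have $S^I-S^{I\cup\{i\}}=S_i-S_i'$. Apply \eqref{digit_diff} and use induction on $|I|$.\quad$\Box$

\section{Divisibility of products with two-valued spectra}
In this section every $J_k$ has one element. Thus the digits are integers and $U_k=B_kX_k$.

\subsection{Absence of negative jumps}
The following theorem is the analogue for flows of the fact from \cite{Kh} that the limit laws have no L\'evy measure on the negative half-line.

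\begin{Theorem}\label{th_negative}
Let $X_k\leqslant0$ be independent, with $\Probab(X_k\ne0)\to0$ and $\sum_k\Probab(X_k\ne0)=\infty$. Then $\Flow(U)$ is not the tail boundary flow of a tight sequence of non-negative variables.
\end{Theorem}
\textbf{Proof of Theorem \ref{th_negative}.}\quad The sequence $U$ is lacunary by the Borel--Cantelli lemma. Suppose that $V_j\geqslant0$ form a tight sequence with the same flow, and take $S$, $Y_m$, $W_m$ from Lemma \ref{lm_walk}. Put $\delta:=10^{-2}$ and $\eta:=10^{-4}$. Let $E_n$ be the set of all $g\in G$ such that
\[
|g|_k<\eta\quad\text{and}\quad-D_k/4<d_k(g)\leqslant0\quad\text{for all}\quad k\geqslant n.
\]
By Lemma \ref{lm_digits}, implication \eqref{transfer}, and tightness, we can fix $n$ such that, with $b:=B_n$,
\begin{equation}\label{choice_n}
\Probab(S\notin E_n)\leqslant\eta,\qquad\sup_{k\geqslant n}\Probab(d_k(S)\ne0)\leqslant\eta,\qquad\sup_{j\geqslant0}\Probab(V_j>\eta b)\leqslant\eta.
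\end{equation}
We first find a partial sum that deviates from a constant with a small but definite probability. Then we show that it can deviate neither upwards nor downwards.

\textit{Choice of the partial sum.} The element $\tilde S_m:=\iota(Y_m')+W_m$ has the law of $S$ and is independent of $Y_m$. Also $S-\tilde S_m=\iota(Y_m-Y_m')$. If $S$ and $\tilde S_m$ lie in $E_n$, which fails with probability at most $2\eta$, then
\begin{equation}\label{near_lattice}
\mathrm{dist}(Y_m-Y_m',\,B_k\Z)<2\eta B_k\quad\text{for all}\quad k\geqslant n.
\end{equation}
In particular,
\begin{equation}\label{gap}
\Probab\bigl(2\eta b\leqslant|Y_m-Y_m'|\leqslant b/2\bigr)\leqslant2\eta.
\end{equation}
Put $f(m):=\Probab(|Y_m-Y_m'|>b/2)$. Then $f(0)=0$. By \eqref{gap} and the last bound in \eqref{choice_n}, we have $f(m+1)\leqslant f(m)+4\eta$.

We know that $\iota(Y_m-Y_m')\to S-S'$ in probability. If $f(m)<\delta$ for all $m$, then $S-S'$ belongs to the compact set $\iota([-b/2,b/2])$ with probability at least $1-\delta$. This is impossible, because $S$ is dominated. So we can fix $m$ with $\delta\leqslant f(m)\leqslant\delta+4\eta$. Write $Y:=Y_m$ and $\tilde S:=\tilde S_m$. By \eqref{gap},
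\begin{equation}\label{sym_conc}
\Probab(|Y-Y'|<2\eta b)\geqslant1-\delta-6\eta\geqslant1-2\delta.
\end{equation}
By Fubini's theorem, there is $c\in\R$ that satisfies the first of the inequalities
\begin{equation}\label{centre}
\Probab(|Y-c|<2\eta b)\geqslant1-2\delta,\qquad\Probab(|Y-c|>b/4)\geqslant\delta/2.
\end{equation}
The second one follows from $f(m)\geqslant\delta$.

\textit{Upward deviations.} Consider the event
\[
H:=\bigl\{Y>c+b/4,\ \ |Y'-c|<2\eta b,\ \ S\in E_n,\ \ \tilde S\in E_n\bigr\}.
\]
On $H$ the number $z:=Y-Y'$ exceeds $2\eta b$, so $z>b/2$ by \eqref{near_lattice}. Choose $k\geqslant n$ with $B_k/2<z\leqslant B_{k+1}/2$. Using \eqref{near_lattice} for $k$ and $k+1$, we get
\[
(1-2\eta)B_k<z<2\eta B_{k+1}.
\]
This has two consequences. First, $B_k/2<Y-c\leqslant B_{k+1}/2$, so on $H$ the index $k$ is a function of $Y$ alone. Second, $d_k(\iota(z))\geqslant1$, and therefore
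\[
d_k(\tilde S)=d_k(S)-d_k(\iota(z))<0.
\]
Since $\tilde S$ is independent of $Y$, the second bound in \eqref{choice_n} gives $\Probab(H)\leqslant\eta$. Hence $(1-2\delta)\Probab(Y>c+b/4)\leqslant3\eta$, and
\begin{equation}\label{up}
\Probab(Y>c+b/4)\leqslant4\eta.
\end{equation}

\textit{Downward deviations.} Let $T:=\sum_{j<m}\min\{V_j,3\eta b\}$, so that $T\leqslant Y$. Inequalities \eqref{levy} and \eqref{sym_conc} give
\[
\Probab\Bigl(\max_{j<m}|V_j-V_j'|>2\eta b\Bigr)\leqslant4\delta.
\]
If $T\ne Y$, consider the first $j$ with $V_j>3\eta b$. For this $j$ we have $V_j'\leqslant\eta b$ with conditional probability at least $1-\eta$. Hence $\Probab(T\ne Y)\leqslant4\delta/(1-\eta)\leqslant5\delta$, and by \eqref{centre}
\begin{equation}\label{T_conc}
\Probab(|T-c|<2\eta b)\geqslant1-7\delta=0.93.
\end{equation}
Since $V_j\geqslant0$, the summands of $T$ lie in $[0,3\eta b]$. So \eqref{berry} and \eqref{T_conc} show that the standard deviation of $T$ is at most $9\eta b$. By Chebyshev's inequality, $|T-\Expec T|\leqslant18\eta b$ with probability at least $3/4$. Together with \eqref{T_conc}, this gives $|\Expec T-c|\leqslant20\eta b$. Another application of Chebyshev's inequality yields
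\begin{equation}\label{down}
\Probab(Y<c-b/4)\leqslant\Probab(T<c-b/4)\leqslant\Bigl(\frac{9\eta}{1/4-20\eta}\Bigr)^2\leqslant\eta.
\end{equation}
Since $5\eta<\delta/2$, the bounds \eqref{up} and \eqref{down} contradict \eqref{centre}.\quad$\Box$

\subsection{Criteria of divisibility}
Now let $L_k=1$. Let $X_k$ be independent with values $0$ and $1$, and suppose that the numbers $p_k:=\Probab(X_k=1)\in(0,1)$ are rational and satisfy $\sum_kp_k(1-p_k)=\infty$. Let $M=\otimes_k\rho_k$ be the type III$_0$ factor from Remark \ref{rem_list}. Each $\rho_k$ has two distinct eigenvalues, with ratio $e^{-B_k}$, and $p_k$ is the total mass of the smaller one.

\begin{Theorem}\label{th_two_div}
For the factor $M$, the following four statements are equivalent:
\begin{itemize}
\item[$(i)$] $M$ is an $r$-th tensor power for some $r\geqslant2$;
\item[$(ii)$] $\sum_kp_k^2(1-p_k)^2<\infty$;
\item[$(iii)$] $M\in\mathcal P$;
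\item[$(iv)$] $M\in\mathcal D$.
\end{itemize}
\end{Theorem}
\textbf{Proof of Theorem \ref{th_two_div}.}\quad $(i)\Rightarrow(ii)$. Take $S=S_1+\ldots+S_r$ from Lemma \ref{lm_root}. The random sets $K_i:=\{k:d_k(S_i-S_i')\ne0\}$ are independent and identically distributed. Almost surely, for all large $k$, all the points $S^I$ are $k$-regular and have the digit $0$ or $1$. By Lemma \ref{lm_cube}, this forces $\sum_i|d_k(S_i-S_i')|\leqslant1$. Thus $K_1\cap K_2$ is almost surely finite, and the same is true for any two independent sets with this law.

By the same lemma, $K:=\{k:d_k(S)\ne d_k(S')\}$ differs from $K_1\cup\ldots\cup K_r$ by a finite set. Hence $K$ has a finite intersection with an independent copy of itself. On the other hand, suppose that $(ii)$ fails. By the Borel--Cantelli lemma, two independent copies of $\{k:X_k\ne X_k'\}$ then have an infinite intersection almost surely. By Lemma \ref{lm_digits} and domination, the same holds for $K$. This is a contradiction.

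$(ii)\Rightarrow(iii)$. Put $q_k:=\min\{p_k,1-p_k\}$, and let $N_k$ be independent Poisson variables with means $q_k$. Subtract $B_k$ from $U_k$ whenever $p_k>1/2$. Since $\sum_kq_k^2<\infty$, Lemma \ref{lm_operations} and \eqref{poisson} show that $\Flow(U)$ is the tail boundary flow of the variables
\begin{equation}\label{poissonized}
B_kN_k\quad\text{for}\quad p_k\leqslant1/2,\qquad-B_kN_k\quad\text{for}\quad p_k>1/2.
\end{equation}

$(iii)\Rightarrow(iv)$. Divide all jump intensities by $r$ and use Lemma \ref{lm_operations}$(b)$ and Theorem \ref{th_facts}. The implication $(iv)\Rightarrow(i)$ is trivial.\quad$\Box$

\begin{Theorem}\label{th_two_I2}
The factor $M$ is ITPFI$_2$ if and only if
\[
\sum_kp_k^2(1-p_k)^2<\infty\qquad\text{and}\qquad\sum_{k:\,p_k\leqslant1/2}p_k=\infty.
\]
\end{Theorem}
\textbf{Proof of Theorem \ref{th_two_I2}.}\quad Let $M\in\mathcal A_2$. The first condition follows from \eqref{chain} and Theorem \ref{th_two_div}. Suppose that the second one fails. By Lemma \ref{lm_operations}, the flow does not change if we replace $X_k$ by $0$ for $p_k\leqslant1/2$ and by $X_k-1$ for $p_k>1/2$. The new sequence satisfies the assumptions of Theorem \ref{th_negative}, which contradicts Remark \ref{rem_tight}.

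Conversely, let both conditions hold, so that $\Flow(U)$ is given by \eqref{poissonized}. We will attach a larger positive jump to each negative one. For every $k$ with $p_k>1/2$, choose a finite set $F_k\subset\{j>k:p_j\leqslant1/2\}$ with $\Lambda_k:=\sum_{j\in F_k}p_j\geqslant4^k$. By the second condition, these sets can be taken pairwise disjoint. The sum of the variables \eqref{poissonized} over $\{k\}\cup F_k$ has the law of
\begin{equation}\label{block}
-B_kN_k+\zeta_1+\ldots+\zeta_{N^*}.
\end{equation}
Here all variables are independent, $N^*$ is Poisson with mean $\Lambda_k$, and $\zeta_i=B_j$ with probability $p_j/\Lambda_k$, $j\in F_k$. Replace $N^*$ by $N^*+N_k$ in \eqref{block}. By \eqref{poisson}, the law changes by at most $q_k\Lambda_k^{-1/2}\leqslant2^{-k}$ in total variation. The new law is compound Poisson with the positive jumps $B_j$ and $B_j-B_k$, $j\in F_k$.

By Lemma \ref{lm_operations}, $\Flow(U)$ is therefore the tail boundary flow of variables $\beta_i\tilde N_i$, where $\beta_i>0$ and $\tilde N_i$ is Poisson with mean $\lambda_i\leqslant1$. Each index $j$ contributes at most two numbers $\beta_i$, and both are at least $B_j/2$. So the numbers $\theta_i:=(1+e^{\beta_i})^{-1}$ are summable. Put $n_i:=\lfloor\lambda_i/\theta_i\rfloor$. By \eqref{poisson}, the law of $\tilde N_i$ is within $2\theta_i$ of the binomial law with parameters $n_i$ and $\theta_i$.

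For $\sigma_i:=\mathrm{diag}(1-\theta_i,\theta_i)$, the variable $U^{\sigma_i}$ is a constant plus $\beta_i$ times a Bernoulli variable with mean $\theta_i$. Thus $\otimes_i\sigma_i^{\otimes n_i}$ has the same flow of weights as $M$, and the two factors are isomorphic.\quad$\Box$

\subsection{Application to factors with Poisson flows}
\begin{Proposition}\label{pr_1}
Let $\rho_k$ have the simple eigenvalue $1/(k+1)$ and the eigenvalue $2^{-k!}/(k+1)$ of multiplicity $k\,2^{k!}$. Then $M=\otimes_k\rho_k$ belongs to $\mathcal P$, but no tensor power of $M$ is ITPFI$_2$. In fact, no tensor power of $M$ is a product of density matrices with bounded entropies.
\end{Proposition}
\textbf{Proof of Proposition \ref{pr_1}.}\quad Here $D_k=k+1$, $B_k=k!\ln2$, and $p_k=k/(k+1)$. So $M\in\mathcal P$ by Theorem \ref{th_two_div}. After subtraction of constants, the flow of $M^{\otimes r}$ is given by the lacunary sequence in which $L_k=r$ and $-X_k$ is binomial with parameters $r$ and $1/(k+1)$. It remains to apply Theorem \ref{th_negative} and Remark \ref{rem_tight}.\quad$\Box$\\

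Reversal of time replaces $p_k$ by $1/(k+1)$, which gives an ITPFI$_2$ factor by Theorem \ref{th_two_I2}. Hence the class of flows of ITPFI$_2$ factors is not closed under time reversal. By the result of \cite{BV} quoted in Section 2, this class also fails to contain all associated flows of ergodic nonsingular Bernoulli shifts.

\section{Divisibility of products of tensor degrees}
Now assume that $L_k^2/|J_k|\to0$. Let $\xi_{k,i}$, $1\leqslant i\leqslant L_k$, $k\in\N$, be independent, with $\xi_{k,i}$ uniform on $J_k$. Put
\[
X_k:=\sum_{i=1}^{L_k}\mathbf 1_{\xi_{k,i}}.
\]
With probability tending to one, $X_k$ and $X_k'$ are the indicators of disjoint $L_k$-element sets. In particular, $U$ is lacunary. Let $\sigma_k$ be the density matrix that the construction of Remark \ref{rem_list} gives for the single variable $e_k(\mathbf 1_{\xi_{k,1}})$. Then $\Flow(U)$ is the flow of weights of
\[
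M:=\otimes_k\,\sigma_k^{\otimes L_k}.
\]

\subsection{Tensor roots and negligible summands}
A.~Yu.~Zaitsev \cite{Za} showed that high convolution powers can stay far from all infinitely divisible laws in total variation. Our laws behave in a similar way. The next lemma expresses this in the form that we need.

\begin{Lemma}\label{lm_square}
For every dominated $S$ there are numbers $\e_k\to0$, depending only on the law of $S$, with the following property. Let $S=S_1+\ldots+S_r$ with independent $S_i$, and put $Q_i:=\|d_k(S_i-S_i')\|^2$. Then, with probability at least $1-2^r\e_k$,
\begin{equation}\label{squares}
Q_1+\ldots+Q_r=2L_k,\qquad\text{all $Q_i$ are even},\qquad\max_i|S_i-S_i'|_k<1/5.
\end{equation}
Moreover, each $Q_i$ takes one fixed value with probability at least $1-2^r\e_k$.
\end{Lemma}
\textbf{Proof of Lemma \ref{lm_square}.}\quad Let $C_k$ be the set of pairs of $k$-regular points whose $k$-th digits are the indicators of disjoint $L_k$-element sets. By Lemma \ref{lm_digits} and \eqref{transfer}, we have $\e_k:=\Probab((S,S')\notin C_k)\to0$.

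With probability at least $1-2^r\e_k$, all the pairs $(S^I,S^{I^c})$ lie in $C_k$. On this event put $v_i:=d_k(S_i-S_i')$. Lemma \ref{lm_cube} gives
\[
\|\pm v_1\pm\ldots\pm v_r\|^2=2L_k
\]
for every choice of signs. Averaging over the signs, we obtain $\sum_iQ_i=2L_k$. Each $S_i-S_i'$ is a difference of two $k$-regular points, and $v_i$ is a difference of the indicators of two sets of equal size. This proves the rest of \eqref{squares}.

Finally, the $Q_i$ are independent, and the largest atom of a sum of independent variables does not exceed the largest atom of any summand.\quad$\Box$

\begin{Theorem}\label{th_roots}
Let $r\in\N$. The factor $M$ is the $r$-th tensor power of a factor if and only if $r$ divides $L_k$ for all large $k$. In this case the root can be chosen ITPFI.
\end{Theorem}
\textbf{Proof of Theorem \ref{th_roots}.}\quad Suppose that $r$ divides $L_k$ for $k\geqslant k_0$, and put $N:=\otimes_{k\geqslant k_0}\sigma_k^{\otimes L_k/r}$. Then $N^{\otimes r}$ and $M$ have the same proper flow of weights, so they are isomorphic.

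Conversely, let $M$ be an $r$-th tensor power. Take $S_1,\ldots,S_r$ from Lemma \ref{lm_root}, and let $k$ be so large that $(r+1)2^r\e_k<1$. The variables $Q_i$ have the same law, so Lemma \ref{lm_square} provides one value $l$ for all of them. With positive probability, \eqref{squares} holds and all $Q_i$ equal $l$. Hence $l$ is even and $rl=2L_k$.\quad$\Box$\\

In particular, for every supernatural number there is an ITPFI factor whose tensor roots have exactly the orders dividing this number.

\begin{Theorem}\label{th_not_tight}
The flow $\Flow(U)$ is not the tail boundary flow of any tight sequence. In particular, it is not a Poisson flow.
\end{Theorem}
\textbf{Proof of Theorem \ref{th_not_tight}.}\quad Suppose that $(V_j)$ is such a sequence, and take $S$, $Y_m$, $W_m$ from Lemma \ref{lm_walk}. Fix $k$ such that
\[
\e_k\leqslant0.01\qquad\text{and}\qquad\sup_{j\geqslant0}\Probab\bigl(|V_j-V_j'|>B_k/5\bigr)\leqslant0.01.
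\]
For each $m\geqslant0$, apply Lemma \ref{lm_square} to the decomposition $S=\iota(Y_m)+W_m$. The number $\e_k$ does not depend on $m$. Therefore
\[
Q^{(m)}:=\bigl\|d_k\bigl(\iota(Y_m-Y_m')\bigr)\bigr\|^2
\]
equals some constant $l_m$ with probability at least $0.96$. Clearly $l_0=0$.

With probability at least $0.95$, we have both $|\iota(Y_m-Y_m')|_k<1/5$ and $|V_m-V_m'|\leqslant B_k/5$. Then $Y_m-Y_m'$ and $Y_{m+1}-Y_{m+1}'$ have the same nearest multiple of $B_k$, so $Q^{(m+1)}=Q^{(m)}$. It follows that $l_{m+1}=l_m$. Thus $l_m=0$ for all $m$.

By \eqref{squares}, we then have $\|d_k(W_m-W_m')\|^2=2L_k$ with probability at least $0.92$ for every $m$. This is impossible, since $W_m-W_m'\to0$ in probability and $d_k$ vanishes near zero. The last assertion follows from Lemma \ref{lm_operations}$(e)$.\quad$\Box$

\subsection{Application to infinitely divisible products}
\begin{Proposition}\label{pr_2}
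For $L_k=k!$, $|J_k|=2^k(k!)^2$, and $D_k=(k+1)!$, the factor $M$ belongs to $\mathcal A\cap\mathcal D$, but no tensor power of $M$ belongs to $\mathcal P$.
\end{Proposition}
\textbf{Proof of Proposition \ref{pr_2}.}\quad The first assertion follows from Theorem \ref{th_roots}. Passing to $M^{\otimes r}$ replaces $L_k$ by $rL_k$. This preserves the assumptions of the section, so Theorem \ref{th_not_tight} applies.\quad$\Box$

\section{Divisibility of factors without product structure}
Here neighbouring digits are dependent. Markov dependence is also the source of the non-product actions in \cite{DH}.

Let $(L_k)_{k\in\N}$ be non-decreasing, and let $A_k$ be finite sets with $\sum_kL_k^2/|A_k|<\infty$. Put $J_k:=A_k\times A_{k+1}$. We regard the elements of $J_k$ as edges directed from $A_k$ to $A_{k+1}$. Let $\xi_k=(\xi_{k,i})_{i\leqslant L_k}$, where all $\xi_{k,i}$ are independent and $\xi_{k,i}$ is uniform on $A_k$. Define
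\[
X_k:=\sum_{i=1}^{L_k}\mathbf 1_{(\xi_{k,i},\,\xi_{k+1,i})}.
\]
Thus the digits record the edges of a family of infinite random paths. By the Borel--Cantelli lemma, two independent families have only finitely many common vertices. In particular, $U$ is lacunary.

\subsection{Absence of independent summands}
\begin{Theorem}\label{th_not_walk}
The flow $\Flow(U)$ is not the tail boundary flow of any sequence of independent variables.
\end{Theorem}
\textbf{Proof of Theorem \ref{th_not_walk}.}\quad Say that $g\in G$ \textit{occupies} an edge $j\in J_k$ if the $j$-th coordinate of $d_k(g)$ is positive. We define two sets.
\begin{itemize}
\item $E_n$ consists of the points $g$ that are $k$-regular with $d_k(g)\geqslant0$ for all $k\geqslant n$, and that occupy all edges of some infinite path starting in $A_n$. This set is Borel by K\"onig's lemma.
\item $C_n$ consists of the pairs $(g,h)$ such that, for all $k\geqslant n$, no edge of $J_k$ occupied by $g$ ends at the starting vertex of an edge of $J_{k+1}$ occupied by $h$.
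\end{itemize}
By Lemma \ref{lm_digits}, we have $\varkappa(E_n)\to1$ and $(\varkappa\times\varkappa)(C_n)\to1$.

Suppose that the theorem is false, and take $S$, $Y_m$, $W_m$ from Lemma \ref{lm_walk}. Using \eqref{transfer}, fix $n$ with $\Probab(S\notin E_n)\leqslant0.1$ and $\Probab((S,S')\notin C_n)\leqslant0.1$. Then fix $m$ with $\Probab(d_n(W_m-W_m')\ne0)\leqslant0.1$. Put
\[
g:=\iota(Y_m)+W_m',\qquad h:=\iota(Y_m')+W_m.
\]
These two elements are independent, and each has the law of $S$. So with probability at least $0.4$ we have
\[
S,\,S',\,g,\,h\in E_n,\qquad(g,h)\in C_n,\qquad d_n(W_m-W_m')=0.
\]
Fix an outcome with these properties. We have $S-g=h-S'=W_m-W_m'$ and $S-h\in\iota(\R)$. Hence \eqref{digit_diff} gives
\begin{align}
d_k(S)+d_k(S')&=d_k(g)+d_k(h)\quad\text{for all}\quad k\geqslant n,\label{par}\\
d_n(S)&=d_n(g),\label{start}\\
d_k(S)&=d_k(h)\quad\text{for all large}\quad k.\label{finish}
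\end{align}
The digits in \eqref{par} are non-negative. Therefore every edge of $J_k$, $k\geqslant n$, that is occupied by $S$ is occupied by $g$ or by $h$.

Let $j_n,j_{n+1},\ldots$ be an infinite path occupied by $S$, with $j_k\in J_k$. By \eqref{start}, $g$ occupies $j_n$. If $g$ occupies $j_k$, then $h$ does not occupy $j_{k+1}$, because $(g,h)\in C_n$. So $g$ occupies $j_{k+1}$. By induction, $h$ occupies none of the edges $j_k$, $k>n$. This contradicts \eqref{finish}.\quad$\Box$

\subsection{Application to infinitely divisible injective factors}
\begin{Proposition}\label{pr_3}
Let $L_k=k!$, $|A_k|=2^k(k!)^2$, and $D_k=(k+1)!$. The injective factor $M$ with flow of weights $\Flow(U)$ is infinitely divisible, but no tensor power of $M$ is ITPFI.
\end{Proposition}
\textbf{Proof of Proposition \ref{pr_3}.}\quad Fix $r\in\N$. By Lemma \ref{lm_operations}$(a)$, we may delete the terms with $k<r$. Divide the remaining variables $\xi_{k,i}$ into $r$ groups according to the residue of $i$ modulo $r$. Each path stays in one group, and $r$ divides $L_k$ for $k\geqslant r$. So the groups are independent copies of the system of this section with $L_k/r$ in place of $L_k$, $k\geqslant r$, and $U_k$ is the sum of their contributions. By Lemma \ref{lm_operations}$(b)$, $\Flow(U)$ is the joint flow of $r$ copies of one proper flow. Theorem \ref{th_facts} gives an injective factor $N$ with $M\cong N^{\otimes r}$.

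In the same way, the flow of $M^{\otimes r}$ is that of the system with $rL_k$ in place of $L_k$. By Theorem \ref{th_not_walk}, it is not the tail boundary flow of independent variables. Hence $M^{\otimes r}$ is not ITPFI.\quad$\Box$\\

This completes the proof of Theorem \ref{th_main}. In view of \cite{CW2}, the last example is also an infinitely divisible flow that is not approximately transitive.

\section{Appendix}
All statements of this section are standard. We give them in the form in which they were used.

\subsection{Flows of weights}
The flow of weights of a factor is an ergodic flow and an isomorphism invariant. It is proper exactly when the factor has type III$_0$ (see \cite{CT}). The direction of time is a convention, which we fix by assertion $(c)$ below.

\begin{Theorem}\label{th_facts}
\begin{itemize}
\item[$(a)$] Every proper flow is the flow of weights of an injective factor, and this factor is unique up to isomorphism \textup{(\cite{Kr}, \cite{Co2})}.
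\item[$(b)$] The flow of weights of a tensor product of finitely many factors is the joint flow of their flows of weights \textup{(\cite{CT})}.
\item[$(c)$] The factor $\otimes_k\rho_k$ is injective, and its flow of weights is the tail boundary flow of $(U^{\rho_k})_{k\in\N}$. Every proper tail boundary flow arises in this way \textup{(\cite{CW3})}.
\end{itemize}
\end{Theorem}

\subsection{Operations on the summands}
For independent summands the next lemma belongs to the theory of \cite{CW3}. We include a proof because Section 6 uses dependent ones.

\begin{Lemma}\label{lm_operations}
Let $\Flow(U)$ be any flow of the form \eqref{def_tail}.
\begin{itemize}
\item[$(a)$] It is ergodic. It does not change if we delete finitely many initial terms or add constants to the $U_k$.
\item[$(b)$] For independent systems $(\xi^i,U^i)$, $i=1,\ldots,r$, the joint flow of the $\Flow(U^i)$ is the flow of the system $\xi_k=(\xi_k^1,\ldots,\xi_k^r)$, $U_k=U_k^1+\ldots+U_k^r$.
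\item[$(c)$] If each $U_k$ is a function of $\xi_k$ alone, then the flow depends only on the laws of the $U_k$. It does not change if we permute the $U_k$ or replace disjoint finite groups of them by their sums.
\item[$(d)$] Two sequences of independent variables with $\sum_k\dtv(U_k,V_k)<\infty$ have isomorphic tail boundary flows.
\item[$(e)$] A tail boundary flow of infinitely divisible laws is also the tail boundary flow of a tight sequence.
\end{itemize}
\end{Lemma}
\textbf{Proof of Lemma \ref{lm_operations}.}\quad Write $y_n:=t+U_1+\ldots+U_{n-1}$. The image of $dt\times\Probab$ under $(y_n,\xi_n,\xi_{n+1},\ldots)$ is the product of Lebesgue measure and the law of $(\xi_n,\xi_{n+1},\ldots)$.

$(a)$ The preceding observation allows us to delete initial terms, and constants do not affect $\mathcal T$. An invariant element of $L^\infty(\mathcal T)$ is a function of $\xi_n,\xi_{n+1},\ldots$ for every $n$. So it is constant by the zero--one law.

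$(b)$ On a product space, the intersection of products of decreasing $\sigma$-fields is the product of their intersections, by reverse martingale convergence. So the functions on the product of the flows are those that, for every $n$, depend only on $(y_n^i,\xi_n^i,\xi_{n+1}^i,\ldots)_{i\leqslant r}$. Invariance under translations with zero sum means that the $y_n^i$ enter only through $\sum_iy_n^i$.

$(c)$ For $F\in L^\infty(\mathcal T)$, the conditional expectation given $t,\xi_1,\ldots,\xi_{n-1}$ has the form $h_n(y_n)$, and $h_n(y_n)\to F$ almost everywhere. Hence $\mathcal T$ is the tail $\sigma$-field of $(y_n)$, and also of each of its subsequences. This gives the first assertion and allows consecutive terms to be grouped. Moreover, $\mathcal T$ is the intersection, over all finite $K\subset\N$, of the $\sigma$-fields generated by $t+\sum_{k\in K}U_k$ and $(U_k)_{k\notin K}$. This description does not involve the order of the terms.

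$(d)$ The correspondence $F\mapsto(h_n)$ identifies $L^\infty(\mathcal T)$ with the bounded sequences in $L^\infty(\R)$ that satisfy $h_n(y)=\Expec h_{n+1}(y+U_n)$. By the summability assumption, the limits
\[
\tilde h_n(y):=\lim_{m\to\infty}\Expec h_m(y+V_n+\ldots+V_{m-1})
\]
exist in norm, and $\|\tilde h_n-h_n\|_\infty\to0$. The map $(h_n)\mapsto(\tilde h_n)$ is linear, positive, unital, and equivariant. The same construction with $U$ and $V$ exchanged gives its inverse. It is therefore an isomorphism of the flows.

$(e)$ Write the $k$-th law as a convolution of finitely many equal laws, each of which gives mass at least $1-1/k$ to $[-1,1]$. The resulting sequence is tight, and $(c)$ applies.\quad$\Box$

\subsection{Some inequalities for independent variables}
For independent symmetric variables $\zeta_1,\ldots,\zeta_m$ and $x>0$, L\'evy's inequality states (see \cite{Fe}, Section V.5) that
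\begin{equation}\label{levy}
\Probab\Bigl(\max_j|\zeta_j|>x\Bigr)\leqslant2\,\Probab\bigl(|\zeta_1+\ldots+\zeta_m|>x\bigr).
\end{equation}

Let $T$ be a finite sum of independent variables with values in $[0,a]$, and let $s>0$ be its standard deviation. The Lyapunov fraction of this sum is at most $a/s$. The Berry--Esseen inequality holds with the constant $1$ (see \cite{Pe}, Chapter 5). So for every interval $\Delta$ of length $l$,
\begin{equation}\label{berry}
\Probab(T\in\Delta)\leqslant(0.4\,l+2a)/s.
\end{equation}

Finally, let $N$ be Poisson with mean $\lambda>0$, and let $N_{n,\theta}$ be binomial with parameters $n$ and $\theta$. Then (see \cite{BHJ})
\begin{equation}\label{poisson}
\dtv(N_{n,\theta},N)\leqslant n\theta^2+|n\theta-\lambda|,\qquad\dtv(N,N+1)\leqslant\lambda^{-1/2}.
\end{equation}

\bigskip
\noindent\textit{Keywords and phrases}: Araki--Woods factors, tensor roots, infinite divisibility, flow of weights, Poisson flows, sums of independent random variables.

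\begin{thebibliography}{99}
\bibitem{AW} H. Araki, E. J. Woods, \textit{A classification of factors}, Publ. Res. Inst. Math. Sci. Ser. A, \textbf{4} (1968), 51--130.

\bibitem{BHJ} A. D. Barbour, L. Holst, S. Janson, \textit{Poisson Approximation}, Clarendon Press, Oxford, 1992.

\bibitem{BV} T. Berendschot, S. Vaes, \textit{Bernoulli actions of type III$_0$ with prescribed associated flow}, arXiv preprint, 2021.

\bibitem{Co1} A. Connes, \textit{Une classification des facteurs de type III}, Ann. Sci. \'Ecole Norm. Sup. (4), \textbf{6} (1973), 133--252.

\bibitem{Co2} A. Connes, \textit{Classification of injective factors}, Ann. of Math. (2), \textbf{104} (1976), 73--115.

\bibitem{CT} A. Connes, M. Takesaki, \textit{The flow of weights on factors of type III}, T\^ohoku Math. J., \textbf{29} (1977), 473--575.

\bibitem{CW1} A. Connes, E. J. Woods, \textit{A construction of approximately finite-dimensional non-ITPFI factors}, Canad. Math. Bull., \textbf{23} (1980), 227--230.

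\bibitem{CW2} A. Connes, E. J. Woods, \textit{Approximately transitive flows and ITPFI factors}, Ergodic Theory Dynam. Systems, \textbf{5} (1985), 203--236.

\bibitem{CW3} A. Connes, E. J. Woods, \textit{Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks}, Pacific J. Math., \textbf{137} (1989), 225--243.

\bibitem{DH} A. H. Dooley, T. Hamachi, \textit{Markov odometer actions not of product type}, Ergodic Theory Dynam. Systems, \textbf{23} (2003), 813--829.

\bibitem{Fe} W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, vol. 2, Wiley, New York, 1971.

\bibitem{GS1} T. Giordano, G. Skandalis, \textit{On infinite tensor products of factors of type I$_2$}, Ergodic Theory Dynam. Systems, \textbf{5} (1985), 565--586.

\bibitem{GS2} T. Giordano, G. Skandalis, \textit{Krieger factors isomorphic to their tensor square and pure point spectrum flows}, J. Funct. Anal., \textbf{64} (1985), 209--226.

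\bibitem{GSW} T. Giordano, G. Skandalis, E. J. Woods, \textit{On the computation of invariants for ITPFI factors}, J. Operator Theory, \textbf{15} (1986), 83--107.

\bibitem{HO} T. Hamachi, M. Osikawa, \textit{Computation of the associated flows of ITPFI$_2$ factors of type III$_0$}, in: Geometric Methods in Operator Algebras (Kyoto, 1983), Longman, Harlow, 1986, 196--210.

\bibitem{Kh} A. A. Khartov, \textit{Asymptotic analysis of average case approximation complexity of Hilbert space valued random elements}, J. Complexity, \textbf{31} (2015), 835--866.

\bibitem{Kr} W. Krieger, \textit{On ergodic flows and the isomorphism of factors}, Math. Ann., \textbf{223} (1976), 19--70.

\bibitem{LT} M. A. Lifshits, E. V. Tulyakova, \textit{Curse of dimensionality in approximation of random fields}, Probab. Math. Statist., \textbf{26} (2006), 97--112.

\bibitem{Pe} V. V. Petrov, \textit{Limit Theorems of Probability Theory}, Clarendon Press, Oxford, 1995.

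\bibitem{Za} A. Yu. Zaitsev, \textit{An example of a distribution whose set of $n$-fold convolutions is uniformly separated from the set of infinitely divisible laws in distance in variation}, Theory Probab. Appl., \textbf{36} (1991), 419--425.
\end{thebibliography}
\end{document}
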